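\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\E}{\mathbb E}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\whp}{{\bf whp}}
\newcommand{\wop}{{\bf wop}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\proofstart}{\noindent{\bf Proof\hspace{2em}}}
\newcommand{\proofend}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}

\begin{document}
\title{On Randomly Generated Intersecting Hypergraphs:\\ A Phase Transition at Linear Edge Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $0<p<1/2$ and $r=(p+o(1))n$. Build a maximal intersecting hypergraph $\cH$ by repeatedly adding a random $r$-subset of $[n]$ that meets all those chosen before. Any outcome has at least $N/(D+1)$ edges, where $N=\binom nr$ and $D=\binom{n-r}r$. We show that the size of $\cH$ has a phase transition at an explicit constant $p^*=0.4499\ldots$. For $p\ge p^*$ we have $|\cH|=e^{o(n)}N/D$ \whp,\footnote{With high probability, that is, with probability tending to $1$ as $n\to\infty$.} while for $p<p^*$ the hypergraph is \whp\ exponentially larger than $N/D$. In the latter range we also prove the upper bound $e^{o(n)}N(D/N)^{(n-r)/2r}$. The transition is caused by an instability whose rate is given by the least eigenvalue of the Kneser graph.
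\end{abstract}

\section{Introduction}

A natural way to generate a random object subject to a constraint is to add random elements one at a time, never violating the constraint. Such processes are usually analysed by showing that they follow a deterministic trajectory \cite{W,BB}, and the hard question is for how long they do so. We study this question for intersecting hypergraphs with edges of linear size.

An {\bf $r$-uniform hypergraph} on $[n]$ is a family of $r$-subsets of $[n]$, called {\bf edges}. It is {\bf intersecting} if no two edges are disjoint. Throughout, $r<n/2$ and
$$N=\binom nr,\qquad D=\binom{n-r}{r}.$$
By the Erd\H os--Ko--Rado theorem \cite{EKR}, an intersecting hypergraph has at most $\binom{n-1}{r-1}$ edges. Each $r$-set is disjoint from exactly $D$ others, so a maximal intersecting hypergraph has at least $N/(D+1)$ edges. Bohman, Cooper, Frieze, Martin and Ruszink\'o \cite{BCFMR} asked where the outcome of the following procedure lies.

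\medskip\noindent{\sc random intersecting process}\\
Start with no edges. While some unchosen $r$-set meets every edge chosen so far, add one such set, selected uniformly at random. Output the final hypergraph $\cH$.
\medskip

They proved that for $r\sim cn^{1/3}$ the Erd\H os--Ko--Rado bound is attained with limiting probability $1/(1+c^3)$. Other outcomes at this scale are described in \cite{Pat,BFNP}. Bohman, Frieze, Martin, Ruszink\'o and Smyth \cite{BFMRS} found the structure of $\cH$ for $n^{1/3}\ll r\ll n^{5/12}$, and suggested that for larger $r$ one should try to describe its size. The closest earlier work is that of Bennett, Frieze, Newman and Pegden, which gives the following for linear $r$.

\begin{theorem}\label{old}\cite{BFNP}
If $r/n\to p\in(0,1/2)$ then there is $\eta>0$ such that \whp
$$\Omega\left(\frac{N\log N}{D}\right)\le|\cH|\le O(N^{1-\eta}).$$
\end{theorem}

They raise the large gap between these bounds as an open problem. We show that the lower bound has the correct exponential order if and only if $p$ is at least a certain constant. Let $H(x)=-x\log x-(1-x)\log(1-x)$, with natural logarithms, and let $p^*=0.4499\ldots$ be the unique root in $(0,1/2)$ of
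$$(1+p)\,H\Big(\frac p{1-p}\Big)=H(p).$$

\begin{theorem}\label{main}
Suppose that $r/n\to p\in(0,1/2)$.
\begin{enumerate}
\item[(a)] $\displaystyle \E|\cH|\le e^{o(n)}\max\Big\{\frac ND,\ N\Big(\frac DN\Big)^{(n-r)/2r}\Big\}$.
\item[(b)] If $p\ge p^*$ then \whp\ $|\cH|=e^{o(n)}N/D$.
\item[(c)] If $p<p^*$ then there is $c=c(p)>0$ such that \whp\ $|\cH|\ge e^{cn}N/D$.
\end{enumerate}
\end{theorem}

We expect (a) to be sharp for $p<p^*$ as well, but we do not prove this.

The value of $p^*$ can be explained as follows. Measure time $s$ in units of $N/D$ chosen edges. If the available sets looked like a random family, they would have density $e^{-s}$, and the process would end near $s=\log D$. This symmetric evolution is unstable, because a vertex lying in slightly too many early edges is favoured by later ones. The imbalance starts at order $\sqrt{D/N}$ and grows like $e^{\lambda s}$, where $\lambda=r/(n-r)$. It reaches order one at time $\frac1{2\lambda}\log(N/D)$, and $p^*$ is the density at which this time equals $\log D$. The main difficulty is to obtain the exact rate $\lambda$: estimates that ignore the signs of the errors give a rate of at least $1$.

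The proof proceeds in stages. Sections~\ref{cont} and~\ref{thin} replace the process by a thinned version, and Section~\ref{paths} counts paths in what remains. Section~\ref{bal} shows that no imbalance grows faster than $e^{\lambda s}$, which leads to (a) and (b) in Section~\ref{upto}. Sections~\ref{beyond} and~\ref{finish} follow the process through the instability and prove (c). Section~\ref{det} contains the deterministic estimates that we use.

\section{Proof of Theorem~\ref{main}}

\subsection{The process in continuous time}\label{cont}

Hidden constants may depend on $p$ and on any parameter described as fixed, and $n$ is assumed large. Let $V=\binom{[n]}r$. The Kneser graph on $V$ has $A\sim B$ when $A\cap B=\emptyset$, and $\Gamma(A)$ denotes the neighbourhood of $A$. Put
$$\lambda=\frac r{n-r},\qquad q=\frac DN .$$
Both $q$ and $1/D$ are exponentially small. For $f:V\to\mathbb R$ write $\av f$ for its average, $\|f\|=\max|f|$, $\|f\|_1=\av{|f|}$, and
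$$Kf(A)=\frac1D\sum_{B\sim A}f(B).$$

The symmetric matrix $K$ has eigenspaces $U_0,\dots,U_r$ with $\dim U_j\le\binom nj$ and eigenvalues $(-1)^j\binom{n-r-j}{r-j}/D$; see \cite{Lov}. The $j$th eigenvalue has absolute value at most $\lambda^j$. The space $U_1$ has eigenvalue $-\lambda$ and consists of the functions $\sum_{v\in A}x_v$ with $\sum_vx_v=0$. By symmetry, the projection onto $U_j$ has entries at most $\dim U_j/N$ in absolute value, so
\begin{equation}\label{dens}
NK^\ell(A,B)\le(1+\lambda^\ell)^n .
\end{equation}
Also, if $|A\setminus B|=j$ then
\begin{equation}\label{cod}
|\Gamma(A)\cap\Gamma(B)|=\binom{n-r-j}r\le(1-\lambda)^jD .
\end{equation}

Give each $E\in V$ an independent Poisson clock of rate $1$. Let $S_0=V$. When the clock of a member $E$ of $S_t$ rings, we say that $E$ {\bf fires}, and we delete $\Gamma(E)$ from $S_t$. The sets that fire, in order of first firing, form the random intersecting process, and $\cH\subseteq S_t$ for all $t$.

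The next lemma is related to the stability of the random greedy algorithm proved in \cite{CHK}.

\begin{lemma}\label{couple}
Run two copies of this process with the same clocks and arbitrary initial families. The size of their symmetric difference $\Xi$ has non-positive drift.
\end{lemma}
\proofstart
Let $C$ be the intersection of the two families. A ring at $E\in\Xi$ adds to $\Xi$ only members of $\Gamma(E)\cap C$. A ring at $E\in C$ adds nothing and removes $\Gamma(E)\cap\Xi$. Summed over $E$, both quantities count the edges between $\Xi$ and $C$.
\proofend

\subsection{A thinned process}\label{thin}

Fix a small $\gamma>0$. Call $A,B$ {\bf close} if $|A\setminus B|\le\delta n$, and {\bf far} otherwise. Let $J(A)$ be the family of sets close to $A$, and let $W=|J(A)|$. Fix $\delta\in(0,p/2)$ so small that $W\le e^{\gamma n/2}$. Then fix $b>0$ so small that
$$\beta:=e^{-bn}\ge\max\{q,\ (1-\lambda)^{\delta n},\ e^{-\gamma n/8}\},\qquad\text{and put}\quad\alpha=\beta^{p/20}.$$

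The {\bf thinned process} $R$ starts from $V$ and uses the same clocks, but when $E\in R$ fires it deletes $\Gamma(E)\cup J(E)$. By Lemma~\ref{couple},
\begin{equation}\label{disc}
\E|S_t\triangle R_t|\le W\,\E\int_0^t|R_{t'}|\,dt'.
\end{equation}
We follow $R$ in the time $s=\log(1+Dt)$, up to
$$s_1=\min\big\{\log D-\gamma n,\ \lambda^{-1}\log(\alpha^{1.1}/\sqrt q)\big\}\le n .$$
For $s\le s_1$ we have
$$a=a(s):=\sqrt q\,e^{\lambda s}\le\alpha^{1.1},\qquad \nu=\nu(s):=We^s/D\le\beta^4 .$$
Define
$$\rho=e^s\one_R,\quad g=\rho-1,\quad h=Kg,\quad h_\phi=K(\phi g),\quad P\psi=K(\rho\psi).$$
In time $s$, a set $E$ fires at rate $\rho(E)/D$. Let $\sigma$ be the minimum of $s_1$ and the first time at which one of the following fails.
\begin{description}
\item[(G1)] $|h(A)|\le\alpha$ for all $A\in R$.
\item[(G2)] $K\rho(A)\le2$ for all $A\in V$.
\item[(G3)] $D^{-1}\sum_{E\sim A,B}\rho(E)\le3\beta$ for all far $A,B\in V$.
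\end{description}
Our first aim is to show that $\sigma=s_1$. Until then, all estimates refer to $s<\sigma$.

An event holds {\bf with overwhelming probability} (\wop) if it fails with probability $O(\exp(-n^C))$ for every fixed $C$. Adapting the notation of \cite{EKY}, for deterministic $B(s)$ we write $X\prec B$ or $X=O_\prec(B)$ if, for every fixed $\eps>0$, \wop\ $|X|\le e^{\eps n}B(s)$ for all $s<\sigma$. When $X$ depends on a deterministic choice, such as a set or a function, the probability bound is required to be uniform in that choice. The estimate then holds simultaneously for any $\exp(n^{O(1)})$ choices. By passing to a fine grid, it also holds for all values of a time parameter on which $X$ has $e^{O(n)}$-Lipschitz dependence. If $B$ is increasing then $X\prec B$ implies $\int_0^sX\prec B$.

We use Freedman's inequality \cite{Fr} in continuous time. A martingale starting at $0$, with jumps at most $j\ge0$ and predictable quadratic variation at most $v$, ever exceeds $x$ with probability at most $\exp(-x^2/(2v+2jx))$. We always apply it after stopping at the first failure of the estimates in use.

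\step{Tree sums.}
Let $T$ be a fixed tree with nodes $1,\dots,k$, in which each $i>1$ has one smaller neighbour, its parent. Choose $A_1$ uniformly from $V$, and each further $A_i$ uniformly among the neighbours of the set at the parent of $i$. Write $\mathbf E_T$ for the average over $\mathbf A=(A_1,\dots,A_k)$. Starting the choices at another node gives the same distribution. Given a set $I$ of {\bf marked} nodes and a deterministic weight $w:V^k\to[-1,1]$, we call
$$Y=\mathbf E_T[w(\mathbf A)\rho_I],\qquad\rho_I=\prod_{i\in I}\rho(A_i),$$
a {\bf tree sum}. We use the same name for a linear combination of boundedly many of these with bounded coefficients. A tree sum {\bf rooted at $A$} is defined in the same way, but conditional on $A_1=A$ and with $1\notin I$. The {\bf mass} of a collection of tuples is the value of $Y$ when $w$ is its indicator.

Fix the set at any one node, omit its factor $\rho$, and sum over the other nodes from the outside in. A node contributes a factor of at most $2$. The factor is at most $\nu$ if its set must be close to a specified set. It is at most $3\beta$ if its set must be adjacent to a specified set that is far from the set at the preceding node. For unmarked nodes this last bound is \eqref{cod}. So, conditional on the set at any one node:
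\begin{description}
\item[(M1)] the total mass is $O(1)$;
\item[(M2)] the tuples containing a close pair have mass $O(\nu)$;
\item[(M3)] the tuples with $A_i\sim A_j$ for some non-edge $ij$ of $T$ have mass $O(\beta)$;
\item[(M4)] if $E$ is far from the fixed set, then the tuples with some other entry in $\Gamma(E)\cup J(E)$ have mass $O(\beta)$.
\end{description}
Since $\av\rho=\av{K\rho}\le2$, (M1)--(M3) also hold without conditioning.

Let $\cL Y$ be the drift of $Y$, so that $M(Y)=Y-Y(0)-\int_0^s\cL Y$ is a martingale. Let $\cL_0$ be the operation on polynomials in $\rho$ that obeys the product rule and has $\cL_0\rho=-\rho h$. Between firings $\rho_I$ grows at rate $|I|$, and it drops to $0$ when a member of $\bigcup_{i\in I}(\Gamma(A_i)\cup J(A_i))$ fires. Therefore
\begin{equation}\label{gen}
\cL\rho_I=\cL_0\rho_I+\rho_I\Big(\frac1D\sum_{i\in I}\sum_{E\sim A_i}\rho(E)\one[E\sim A_j\text{ for some }j\in I,\ j<i]+O(\nu)\Big).
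\end{equation}
The total firing rate is $\av\rho/q\le2/q$. Freedman's inequality thus gives, for deterministic $\omega$:
\begin{equation}\label{mart}
\text{if the jumps of $Y$ are $\prec\omega q$, then }M(Y)\prec\omega\sqrt q .
\end{equation}

\begin{lemma}\label{local}
\begin{enumerate}
\item[(a)] A tree sum has $\cL Y=\cL_0Y+O(\beta)$ and $M(Y)\prec\sqrt q$.
\item[(b)] A tree sum rooted at $A$ has $Y=Y(0)+\int_0^s\cL_0Y+O_\prec(\sqrt\beta)$ as long as $A\in R$.
\item[(c)] If $\phi$ is deterministic and $\|\phi\|\le1$, then $\av{\phi g}\prec\alpha$, and $h_\phi\prec\alpha$ on $R$.
\end{enumerate}
\end{lemma}
\proofstart
The drift estimate follows from \eqref{gen} and (M3), in the rooted case too. Since $\av{\rho\one_{\Gamma(E)\cup J(E)}}\le3q$, a tree sum has jumps $O(q)$ by (M1). This proves (a).

In (b) we may ignore firings in $J(A)$: none has occurred if $A\in R$, and they contribute $O(\nu)$ to the drift. Other firings cause jumps $O(\beta)$, by (M4). Each set is deleted at rate at most $3$, so the quadratic variation grows at rate $O(\beta)$. Now apply Freedman's inequality.

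For (c), apply (a) and (b), noting that $\cL_0\av{\phi g}$ and $\cL_0h_\phi$ are $O(\alpha)$.
\proofend

\subsection{Counting paths}\label{paths}

\begin{lemma}\label{tail}
Let $Z=\sum_{\mathbf A\in V^k}w(\mathbf A)\rho(A_1)\cdots\rho(A_k)$ with $k$ fixed and $w\ge0$ deterministic, and let $\theta>0$. Suppose that \wop, at all times before $\sigma$,
\begin{enumerate}
\item[(i)] the tuples containing a close pair contribute at most $\beta\theta$ to $Z$;
\item[(ii)] for each $C\in V$, the tuples with an entry close to $C$ contribute at most $\beta\theta$.
\end{enumerate}
Then \wop\ $Z\le(1+n^2\alpha)(Z(0)+\theta)$ before $\sigma$.
\end{lemma}
\proofstart
If the entries of $\mathbf A$ are pairwise far, then by \eqref{gen}, (G1) and (G3) its term has relative drift $O(\alpha)$. Any other term has relative drift at most $k$. So $\cL Z\le O(\alpha)(Z+\theta)$.

When $E$ fires, $Z$ loses at most $\Delta_E+\Delta'_E$, where these are the contributions of the tuples meeting $\Gamma(E)$ and $J(E)$ respectively. Expand $\Delta_E^2$ as a sum over two tuples. Using (G3) for far pairs of entries, and (G2) and (ii) for close pairs, we get
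$$\frac1D\sum_E\rho(E)\Delta_E^2\le k^2(3\beta Z^2+2\beta\theta Z).$$
Also $D^{-1}\sum_E\rho(E)\Delta_E'^2\le\beta\theta\cdot k\nu Z$. Hence the martingale $\int dM(Z)/(Z_-+\theta)$ has quadratic variation $O(\beta n)$ and no positive jumps. By Freedman's inequality it stays below $\alpha$ \wop. Since $\log(1+x)\le x$, it follows that $\log(Z+\theta)$ increases by at most $O(\alpha n)$.
\proofend

Apply the lemma with $k=1$ and $\theta=\beta$ to the sums in (G2) and (G3). By \eqref{cod}, \wop\ before $\sigma$,
\begin{equation}\label{slack}
K\rho\le1+2n^2\alpha,\qquad\text{and the sums in (G3) are at most }2.5\beta .
\end{equation}
The next lemma says that long walks in $R$ behave like walks in $V$.

\begin{lemma}\label{walk}
For every sufficiently large fixed $\ell$, the operator
$$\cE\psi=P^\ell\psi-K^\ell(\rho\psi),$$
acting on functions on $R$ with the maximum norm, has norm $\prec\alpha$.
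\end{lemma}
\proofstart
Write $P^\ell\psi(A)=\sum_BQ_\ell(A,B)\rho(B)\psi(B)$. Here $Q_\ell(A,B)$ is $D^{-\ell}$ times the sum, over walks of length $\ell$ from $A$ to $B$, of the product of $\rho$ over the internal sets. Define
$$m_1=1/D,\qquad m_\ell=2(1+\lambda^\ell)^n/N+2\beta m_{\lceil\ell/3\rceil}.$$
Clearly $Q_1\le m_1$. We show by induction on $\ell\ge2$ that \wop
\begin{equation}\label{Q}
Q_\ell(A,B)\le(1+n^2\alpha)\big(K^\ell(A,B)+\beta m'\big)\le m_\ell,\qquad\text{where }m'=m_{\lceil\ell/3\rceil}.
\end{equation}
The second inequality is \eqref{dens}. By (G2), $\sum_CQ_i(A,C)\rho(C)\le2^i$ and $\max Q_{i+1}\le2\max Q_i$. So $Q_i=O(1/D)$ for all $i\le\ell$, and $Q_i=O(m')$ when $i\ge\ell/3$.

We check the hypotheses of Lemma~\ref{tail} with $\theta=\beta m'$. For (ii), split the walk at a set close to $C$. There are at most $W$ choices for this set, each of weight at most $e^s$, and the two pieces contribute $O(m'/D)$. The total is $O(\nu m')$. For (i), split the walk into three pieces at the two close sets, and select a longest piece. Summing over an end piece other than the selected one gives $O(1)$. The other splitting set gives $We^s$, and the remaining two pieces give $O(m'/D)$. The total is again $O(\nu m')$. This proves \eqref{Q}.

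Iterating the recursion boundedly many times shows that $Nm'\le\beta^{-1/2}$ once $\ell$ is a large enough constant. So \eqref{slack} and \eqref{Q} give $\sum_B(Q_\ell-K^\ell)_+(A,B)\rho(B)\prec\alpha$. For $A\in R$, (G1) and \eqref{slack} give
$$\sum_B(K^\ell-Q_\ell)(A,B)\rho(B)=K^\ell\rho(A)-P^\ell1(A)\le1+2n^2\alpha-(1-\alpha)^\ell .$$
Hence $\sum_B|Q_\ell-K^\ell|(A,B)\rho(B)\prec\alpha$.
\proofend

Put $\kappa_A=NK^\ell(A,\cdot)-1$. Then $\av{\kappa_A}=0$, $\|\kappa_A\|\le(1+\lambda^\ell)^n$, and
\begin{equation}\label{kap}
K^\ell(\rho\psi)(A)=\av{\rho\psi}+\av{\kappa_A\rho\psi}.
\end{equation}

\subsection{Balanced sums}\label{bal}

Call a tree sum {\bf balanced} if its weights satisfy $\sum_\pi w(\pi\mathbf A)=0$ for every $\mathbf A$, where $\pi$ runs over the permutations of $[n]$. An example is $w=\phi(A_i)$ with $\av\phi=0$. Balanced sums vanish at time $0$. A sum stays balanced if we add nodes to the tree, change the marks, or multiply $w$ by a permutation-invariant function. In particular, $\cL_0$ preserves balance. In this subsection $\phi$ always denotes a deterministic function with $\av\phi=0$ and $\|\phi\|\le1$.

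\begin{lemma}\label{key}
Every balanced tree sum satisfies $Y\prec a+\nu$. Moreover $\av{h_\phi g}\prec\alpha a+\nu$.
\end{lemma}
\proofstart
Suppose that, for some $\Lambda_0\ge\sqrt q$, all balanced tree sums satisfy
$$Y\prec\Lambda:=\Lambda_0e^{\lambda s}+\nu .$$
By (M1) this holds with $\Lambda_0=1$. Put $\Lambda'=\alpha\Lambda_0e^{\lambda s}+\nu$. We will show that
$$\av{h_\phi g}\prec\Lambda'\qquad\text{and}\qquad Y\prec\Lambda'+a .$$
This allows us to replace $\Lambda_0$ by $\alpha\Lambda_0+\sqrt q$, and boundedly many repetitions prove the lemma.

Substitute the identity $Y=M(Y)+\int(\cL-\cL_0)Y+\int\cL_0Y$ repeatedly into its own last term. For any fixed $m$ this gives
\begin{equation}\label{taylor}
|Y|\le n^m\sup_{s'\le s}\Big(|\cL_0^mY|+\sum_{j<m}|M(\cL_0^jY)|+\sum_{j<m}|(\cL-\cL_0)\cL_0^jY|\Big).
\end{equation}

\step{Step 1: the terms of $\cL_0^mY$.}
Define {\bf branches} recursively: $h$ is a branch, and if $z_1,\dots,z_j$ are branches with $j\ge1$, then so is $P(z_1\cdots z_j)$. The {\bf leaves} of a branch are its occurrences of $h$, and its {\bf size} is the number of occurrences of $h$ and $P$. On $R$, a branch with $f$ leaves is $O(\alpha^f)$. We have
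$$\cL_0\rho=-\rho h,\qquad\cL_0h=-Ph,\qquad\cL_0P\psi=P(\cL_0\psi)-P(h\psi).$$
So $\cL_0^mY$ is a signed sum of boundedly many terms
$$\mathbf E_T\big[w\,\rho_I\,z_1(A_{i_1})\cdots z_j(A_{i_j})\big],$$
where $i_1,\dots,i_j\in I$ and the $z$'s are branches of total size $m$.

Fix $f$ with $\alpha^f\le\alpha\sqrt q$. Terms with at least $f$ leaves are $O(\Lambda')$. Fix a large $\ell$. A large forest with few leaves has a long unbranched path. So if $m$ is large enough, every other term contains a sub-branch $P^{f\ell}z$, with $z$ a branch. The term is linear in this sub-branch and uses only its values on $R$. Put $y_i=P^{(f-1-i)\ell}z$. By \eqref{kap},
$$P^{f\ell}z=\cE^fz+\sum_{i<f}\av{\rho y_i}\,\cE^i1+\sum_{i<f}\cE^i\zeta_i,\qquad\text{where }\zeta_i(A)=\av{\kappa_A\rho y_i}.$$
By Lemma~\ref{walk}, the first part contributes $O_\prec(\alpha^f)$. Replacing the sub-branch by $\cE^i1$ turns the term into a balanced tree sum, and $\av{\rho y_i}=O(\alpha)$. So the second part contributes $O_\prec(\alpha\Lambda)$.

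For the third part, suppose that $B$ is an increasing function such that
\begin{equation}\label{B}
\av{\phi\rho y}\prec B\quad\text{for all $\phi$ and all branches $y$.}
\end{equation}
We can always take $B=\Lambda$. Then $\|\zeta_i\|\prec(1+\lambda^\ell)^nB$. We may take $\ell$ as large as we like when we apply \eqref{taylor}, so the factor $(1+\lambda^\ell)^n$ is absorbed by $\prec$, and we omit it. Thus
\begin{equation}\label{term}
\text{each term is }\prec\Lambda'+B .
\end{equation}
We gain a factor $\alpha$ in the third part if the support of $w$ has mass $O(\beta)$, or if the term has a second factor that is $\prec\alpha$ on $R$. In those cases, taking $B=\Lambda$, the term is $\prec\Lambda'$.

\step{Step 2: the difference $\cL-\cL_0$.}
Call a weight {\bf $e$-tied} if every tuple in its support has at least $e$ nodes $i$ with the following property: $A_i\sim A_j$ for some $j<i$ such that $A_j$ is far from the set at the parent of $i$. Summing over the nodes in decreasing order shows that an $e$-tied sum is $O(\beta^e)$. The operation $\cL_0$ preserves being $e$-tied.

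In \eqref{gen}, regard $E$ as the set at a new node with parent $i$. By (M2), at a cost of $O(\nu)$ we may restrict to tuples whose marked sets are pairwise far. Hence, if $Y$ is balanced and $e$-tied, then $(\cL-\cL_0)Y$ is a balanced $(e+1)$-tied sum plus $O(\nu)$.

We claim that balanced $e$-tied sums with $e\ge1$ are $\prec\Lambda'$. This is clear once $\beta^e\le\alpha\sqrt q$, and we use downward induction on $e$ and \eqref{taylor}. By (M3), the support of an $e$-tied weight has mass $O(\beta)$, conditional on the set at any node. So the first term in \eqref{taylor} is $\prec\Lambda'$ by Step 1. The jumps are $O(\beta q)$, so the martingales are $\prec\beta\sqrt q$ by \eqref{mart}. The last sum is covered by the induction. The claim follows, and with it
\begin{equation}\label{LL}
(\cL-\cL_0)Y\prec\Lambda'\quad\text{for every balanced }Y .
\end{equation}

\step{Step 3: quadratic sums.}
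Consider the balanced sums
$$\text{(Q1) }\av{\phi\rho z_1\cdots z_j},\ j\ge2;\qquad\text{(Q2) }\av{h_\phi\rho z_1\cdots z_j},\ j\ge1;\qquad\text{(Q3) }\av{h_\phi g},$$
where the $z$'s are branches. We claim that they are all $\prec\Lambda'$.

We have $\cL_0h_\phi=-K(\phi\rho h)$. By the symmetry of $K$, therefore, $\cL_0$ maps each of them to a combination of sums (Q1) and (Q2) of larger total size. The argument of Step 1 applies to these. Besides the branch containing the long path, each has another branch or the factor $h_\phi$, and this is $\prec\alpha$ on $R$. So the first term in \eqref{taylor} is $\prec\Lambda'$.

It remains, by \eqref{mart} and \eqref{LL}, to show that the jumps are $\prec\alpha q$. Each sum is a multilinear expression on a tree whose nodes carry $\rho$ or $g$, with at least two leaves carrying $g$. When $E$ fires, both $\rho$ and $g$ change by $\Delta=-\rho\one_{\Gamma(E)\cup J(E)}$, and $\|\Delta\|_1\le3q$. Expand the jump according to which factors are replaced by $\Delta$. If just one is replaced, there remains a leaf carrying $g$ whose neighbour carries $\rho$ or $\Delta$. Summing over this leaf produces $h$ or $h_\phi$ at a member of $R$, so the contribution is $\prec\alpha q$. If two or more are replaced, the contribution is $O(\beta q)$, by (M4) and $\av{\rho\one_{J(E)}}\le\nu q$. The claim follows.

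\step{Step 4: linear sums.}
Let $X_\phi=\av{\phi g}$. Then
\begin{equation}\label{lin}
\cL X_\phi=-X_{K\phi}-\av{h_\phi g}+O(\nu).
\end{equation}
So $Z_\phi:=X_\phi+\int_0^sX_{K\phi}$ satisfies $Z_\phi\prec\sqrt q+\Lambda'$. Extend the notation linearly in $\phi$. Solving for $X$ gives
$$X_\phi(s)=Z_\phi(s)-\int_0^sZ_{Ke^{-(s-s')K}\phi}(s')\,ds'.$$
By Proposition~\ref{semi}, $\|Ke^{-(s-s')K}\phi\|\le e^{\lambda(s-s')+o(n)}$. Since $\Lambda'e^{-\lambda s}$ is increasing, we obtain $X_\phi\prec\Lambda'+a$.

\step{Step 5: all balanced sums.}
Any branch has the form $y=Ky'$, where $y'=g$ or $y'=\rho z_1\cdots z_j$. Then
$$\av{\phi\rho y}=\av{h_\phi y'}+\av{(K\phi)y'}.$$
The first term is of type (Q2) or (Q3). The second is $X_{K\phi}$, or is of type (Q1), or has the form $\av{(K\phi)\rho z_1}$ with a smaller branch. By induction on size, \eqref{B} holds with $B=\Lambda'+a$. Now \eqref{taylor}, \eqref{term}, \eqref{LL} and Lemma~\ref{local}(a) give $Y\prec\Lambda'+a$.
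\proofend

\subsection{Up to time $s_1$}\label{upto}

\begin{claim}\label{good}
We have $h\prec\alpha^{1.1}$ on $R$, and \wop\ $\sigma=s_1$.
\end{claim}
\proofstart
We have $\cL_0\av{\rho h}=-\av{\rho h}-2\av{\rho h^2}$. By Lemma~\ref{local}(a), $\av{\rho h}+\int_0^s\av{\rho h}\prec\alpha^2$, and so $\av{\rho h}\prec\alpha^2$.

Put $y_j=P^jh$. Then $\cL_0y_j=-y_{j+1}+O(\alpha^2)$, so Lemma~\ref{local}(b) gives
$$y_j(A)=-\int_0^sy_{j+1}(A)+O_\prec(\alpha^2)\qquad(A\in R).$$
For large $\ell$, Lemmas~\ref{walk} and~\ref{key} and \eqref{kap} give, for $A\in R$,
$$y_\ell(A)=\av{\rho h}+\av{\kappa_A\rho h}+O_\prec(\alpha^2)\prec(1+\lambda^\ell)^n\alpha^{1.1}.$$
Integrating $\ell$ times, with $\ell$ arbitrarily large, shows that $h=y_0\prec\alpha^{1.1}$ on $R$.

Together with \eqref{slack}, this shows that \wop\ (G1)--(G3) hold with room to spare before $\sigma$. A firing only decreases the sums in (G2) and (G3). If $A$ survives the firing, then $h(A)$ changes by at most $3\beta+\nu$. So none of the conditions fails at $\sigma$.
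\proofend

Almost surely nothing fires at time $s_1$, so all our estimates hold at $s_1$ too. Let $t_1=(e^{s_1}-1)/D$. Then \wop\ $|R_{t_1}|\le2Ne^{-s_1}$ and $\int_0^{t_1}|R_t|\,dt\le2nN/D$. By \eqref{disc},
\begin{equation}\label{disc2}
\E|S_{t_1}\triangle R_{t_1}|\le3nWN/D\le3n\beta^4Ne^{-s_1}.
\end{equation}
Consequently
$$\E|\cH|\le\E|S_{t_1}|\le3Ne^{-s_1}\le3e^{\gamma n}\max\{N/D,\ Nq^{1/2\lambda}\}.$$
As $\gamma$ is arbitrarily small, this proves (a). If $p\ge p^*$, then $Nq^{1/2\lambda}\le e^{o(n)}N/D$ by Proposition~\ref{pstar}. Part (b) now follows from Markov's inequality and $|\cH|\ge N/(D+1)$.

\subsection{Beyond time $s_1$}\label{beyond}

From now on $p<p^*$, so $\lambda<9/11$. By Proposition~\ref{pstar} we can fix $\gamma$ so small that the second expression attains the minimum defining $s_1$. Then $a_1:=a(s_1)=\alpha^{1.1}$. Since $\nu/a$ is increasing, $\nu\le\alpha a$ for all $s\le s_1$. We first show that the imbalance allowed by Lemma~\ref{key} really occurs.

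\begin{lemma}\label{gaps}
Let $\sum_{v\in A}x_v$, with $\sum_vx_v=0$, be the projection of $g(s_1)$ onto $U_1$. Then \whp\ $n^{-4}a_1\le|x_u-x_v|\le e^{o(n)}a_1$ for all $u\ne v$.
\end{lemma}
\proofstart
Let $\phi_{uv}(A)=\one[u\in A]-\one[v\in A]$, and write $\phi=\phi_{uv}$. Then $K\phi=-\lambda\phi$ and $X_\phi(s_1)=\frac{r(n-r)}{n(n-1)}(x_u-x_v)$. The upper bound follows from Lemma~\ref{key}. By that lemma and \eqref{lin},
$$X_\phi(s_1)=a_1\big(\mathcal M_{s_1}+O_\prec(\alpha)\big),\qquad\text{where }\mathcal M_s=q^{-1/2}\int_0^se^{-\lambda s'}dM(X_\phi).$$
When $E$ fires, $X_\phi$ changes by
$$-q(K\phi+h_\phi)(E)+O(\nu q)=q\big(\lambda\phi(E)+O_\prec(\alpha)\big).$$
Also $\av{\rho\phi^2}=\av{\phi^2}+O_\prec(\alpha)$ by Lemma~\ref{local}(c). So $\mathcal M$ has jumps $O(\sqrt q)$, and its quadratic variation grows at rate $\lambda^2\av{\phi^2}e^{-2\lambda s}+O_\prec(\alpha)$.

Let $\chi$ be a smooth function between the indicators of $[-n^{-3},n^{-3}]$ and $[-2n^{-3},2n^{-3}]$, whose first three derivatives are polynomially bounded. Let $\chi_s$ be its convolution with the centred normal distribution of variance $\int_s^{s_1}\lambda^2\av{\phi^2}e^{-2\lambda s'}ds'$. By Taylor's formula, $\chi_s(\mathcal M_s)$ has exponentially small drift as long as the estimates above hold. The variance at $s=0$ is $\Theta(1)$, so
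$$\Pr(|\mathcal M_{s_1}|\le n^{-3})\le\chi_0(0)+o(n^{-3})=O(n^{-3}).$$
A union bound over $u,v$ completes the proof.
\proofend

For the rest of the proof, $R,\rho,g,h,h_\phi$ and $P$ denote their values at time $s_1$. Round all but one of the $x_v$ to multiples of $\alpha^3$, and adjust the last so that the sum is $0$. Let $L\in U_1$ be the resulting function. Whp $\|L\|\le e^{o(n)}a_1$, and the coefficients of $L$ differ pairwise by at least $n^{-5}a_1$.

The further evolution is governed by the {\bf mean-field equation}
\begin{equation}\label{ode}
\frac{dF}{d\tau}=-F\cdot KF\qquad(\tau\ge0).
\end{equation}
Let $F$ be the solution with $F_0=1+L$, and let $G$ be the solution with $G_0=\rho$. There are only $e^{O(n^2)}$ possible functions $L$ with $\|L\|\le1/2$, and each of them determines $F$. We may therefore apply Lemma~\ref{local}(c) to all the functions built from $L$ and $F$ below.

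\begin{lemma}\label{mf}
Let $\tau_3=\beta^{-1/10}$. There is a constant $c'>0$ such that \whp\ $\int_0^{\tau_3}\av{G_\tau}\,d\tau\ge e^{c'n}-1$.
\end{lemma}
\proofstart
Apply Proposition~\ref{shift} with $\tau^*=\alpha^{-1/8}$ to obtain $\eps_0$ and $c'$. Decreasing $\eps_0$ if necessary, we may assume that $a_2:=e^{-\eps_0n/2}\ge\alpha$. We write $\lesssim$ for inequality up to a factor $e^{\eps n}$, where $\eps$ can be made as small as we wish in terms of $\eps_0$.

We first use the time $s=s_1+\log(1+\tau)$, keeping the notation $a=\sqrt qe^{\lambda s}$. Let $s_2$ and $\tau_2$ be the values of $s$ and $\tau$ at which $a=a_2$. In Steps 1 and 2 we have $s_1\le s\le s_2$, and a prime denotes $d/ds$.

\step{Step 1: the solution $F$.}
The function $\varphi=(1+\tau)F-1$ satisfies $\varphi'=-K\varphi-\varphi K\varphi$ and $\varphi(s_1)=L$. As long as $\|\varphi\|\le a_2^{-1/4}a$, variation of constants and Proposition~\ref{semi} give
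$$\|\varphi-(a/a_1)L\|\lesssim a_2^{-1/2}a^2 .$$
This implies $\|\varphi\|\lesssim a$, so the assumption persists up to $s_2$. At that time the error is $\lesssim a_2^{3/2}$, while the coefficients of $(a_2/a_1)L$ differ by at least $n^{-5}a_2$. Relabel $[n]$ so that they are decreasing. Then
$$\tilde F_\tau=(1+\tau_2)F_{\tau_2+(1+\tau_2)\tau}$$
solves \eqref{ode} and satisfies the hypotheses of Proposition~\ref{shift}. Hence
\begin{equation}\label{Fint}
\int_0^{\tau^*}\av{\tilde F_\tau}\,d\tau\ge e^{c'n}.
\end{equation}

\step{Step 2: comparing $G$ with $F$ up to $\tau_2$.}
Let $\zeta=\int_0^\tau K(G-F)$, so that $G=\rho\,(F/F_0)\,e^{-\zeta}$. With $\Psi=(1+\tau)F/F_0$ we have $\|\Psi-1\|\lesssim a$ and
$$\zeta'=K\big((g-L)\Psi\big)+P\big(\Psi(e^{-\zeta}-1)\big).$$
Write $\|\cdot\|_R$ for the maximum over $R$, and set
$$B=a_1(a/a_1)^{\lambda^2}+\alpha^{1/2}a\le2a,\qquad B_1=\alpha^{1/2}a+a_2^{-1/2}aB\le2B .$$
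Suppose that $\|\zeta\|_R\le a_2^{-1/4}B$ up to the current time. We will deduce that $\|\zeta\|_R\lesssim B$, so that this assumption also persists up to $s_2$. By Lemma~\ref{local}(c) with $\phi$ a multiple of $\Psi-1$,
\begin{equation}\label{zeta}
\zeta'=-P\zeta+y+\mathrm{err},\qquad y=K(g-L),\qquad\|\mathrm{err}\|_R\lesssim B_1 .
\end{equation}
Claim~\ref{good} gives $\|y\|_R\lesssim a_1$. For $\phi=\phi_{uv}$, Lemmas~\ref{key} and~\ref{local}(c) and the choice of $L$ give
$$|\av{\phi\rho y}|=\big|-\lambda\av{\phi(g-L)}+\av{h_\phi g}+\lambda\av{g\phi L}\big|\lesssim\alpha a_1 .$$
So, for fixed $\ell$, the function $K^\ell(\rho y)$ has norm $\lesssim a_1$, and its projection onto $U_1$ has norm $\lesssim\alpha a_1$.

Take $\ell$ large and put $\chi=K^\ell(\rho\zeta)$. For any $A\in V$ and $\phi=NK^\ell(A,\cdot)$, the symmetry of $K$ gives
$$K^\ell(\rho P\zeta)(A)=K\chi(A)+\av{h_\phi\rho\zeta}.$$
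The last term is $\lesssim\alpha\|\zeta\|_R\lesssim B_1$, by \eqref{dens} and Lemma~\ref{local}(c). Thus $\chi'=-K\chi+K^\ell(\rho y)$, up to an error of norm $\lesssim B_1$. Since $B_1/a$ is increasing, the two parts of Proposition~\ref{semi} give
$$\|\chi\|\lesssim a_1e^{\lambda^3(s-s_1)}+\alpha a+B_1\lesssim B .$$
Lemma~\ref{walk} now shows that $\|P^\ell\zeta\|_R\lesssim B$. By \eqref{zeta}, $\|(P^j\zeta)'+P^{j+1}\zeta\|_R\lesssim B$ for $j<\ell$. Integrating $\ell$ times gives $\|\zeta\|_R\lesssim B$, as required.

Since $\lambda^2<0.67$, we have $B(s_2)\le2\alpha^{0.36}$. Hence $\|\zeta\|_R\le\alpha^{1/3}$ at time $\tau_2$.

\step{Step 3: comparing $G$ with $F$ after $\tau_2$.}
Define $\tilde G$ from $G$ in the same way as $\tilde F$ from $F$. Put $\tilde\Psi=\tilde F/(1+L)$, so that $0\le\tilde\Psi\le3$. By Step 2, $\|\tilde G_0-\rho\tilde\Psi_0\|_1=O(\alpha^{1/3})$. Moreover
$$\frac d{d\tau}(\rho\tilde\Psi)=-\rho\tilde\Psi\,K(\rho\tilde\Psi)+\rho\tilde\Psi\,K\big((g-L)\tilde\Psi\big).$$
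By Lemma~\ref{local}(c), the last term has $\|\cdot\|_1\lesssim\alpha$, and also $|\av{\rho\tilde\Psi}-\av{\tilde F}|\lesssim\alpha$. Proposition~\ref{L1} therefore gives $|\av{\tilde G_\tau}-\av{\tilde F_\tau}|=O(\alpha^{1/3})$ for $\tau\le\tau^*$. With \eqref{Fint} this yields $\int_0^{\tau^*}\av{\tilde G}\ge e^{c'n}-1$.

This integral equals the integral of $\av G$ from $\tau_2$ to $\tau_2+(1+\tau_2)\tau^*$. The upper limit is at most $2\alpha^{-1.1/\lambda-1/8}\le\alpha^{-2/p}=\tau_3$.
\proofend

\subsection{Finishing the proof}\label{finish}

Condition on a family $R$ that satisfies (G2), (G3) and the conclusion of Lemma~\ref{mf}. Let $S'$ be the original, unthinned process started from $R$ at time $t_1$. Put
$$d=De^{-s_1},\qquad\tau=d(t-t_1),\qquad f_\tau=e^{s_1}\one_{S'_t}.$$
In time $\tau$ the drift of $f$ is $-fKf$. Within $R$, degrees are at most $2d$ and far pairs have at most $3\beta d$ common neighbours. Also $W\le\beta^4d$.

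We use the Poincar\'e inequality for Poisson processes \cite[Theorem 18.7]{LP}. It states that a square-integrable function $Y$ of the rings satisfies
$$\mathrm{Var}\,Y\le\sum_E\int\E(\Delta_{E,t}Y)^2\,dt,$$
where $\Delta_{E,t}Y$ is the effect of inserting one ring of $E$ at time $t$. Only $E\in R$ matters here, and the time interval has length at most $\tau_3/d$.

An inserted ring creates a discrepancy $\Xi$ of size at most $2d$. By Lemma~\ref{couple}, $\E|\Xi|\le2d$ at all later times. The jumps of $|\Xi|$ are at most $2d$, and their absolute values, summed over all possible rings, come to at most $4d|\Xi|$. So $|\Xi|^2$ has drift at most $8d^2|\Xi|$, and $\E|\Xi|^2=O(d^2\tau_3)$. Counting common neighbours, we get
$$\E\sum_{A\in R}|\Gamma(A)\cap\Xi|^2\le\E\big(3\beta d|\Xi|^2+2dW|\Xi|\big)=O(\beta d^3\tau_3).$$
Now $Kf(A)=|\Gamma(A)\cap S'|/d$ and $|R|\le2Ne^{-s_1}$. So for $\tau\le\tau_3$ the Poincar\'e inequality gives
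$$\frac1{|R|}\sum_{A\in R}\mathrm{Var}\,Kf_\tau(A)=O(\beta\tau_3^2),\qquad\mathrm{Var}\av{f_\tau}=O(q\tau_3^2).$$
By the first bound, $\E f$ satisfies \eqref{ode} up to an error whose $\|\cdot\|_1$-norm is $O(\sqrt\beta\tau_3)$. Proposition~\ref{L1} gives $\|\E f_\tau-G_\tau\|_1=O(\sqrt\beta\tau_3^2)$. Combining this with the second bound,
$$\E\int_0^{\tau_3}|\av{f_\tau}-\av{G_\tau}|\,d\tau=O(\sqrt\beta\tau_3^3)=o(1).$$

We now remove the conditioning. By \eqref{disc2} and Lemma~\ref{couple}, replacing $S'$ by $S$ changes $\int_0^{\tau_3}\av{f_\tau}\,d\tau$ by at most $3n\beta^4\tau_3=o(1)$ in expectation. Put $t_3=t_1+\tau_3/d\le1$. We conclude that \whp
$$\int_0^{t_3}|S_t|\,dt\ge\mu:=\tfrac12e^{c'n}N/D .$$
Let $Z_t$ be the number of edges chosen by time $t$. It is a counting process with rate $|S_t|-Z_t$. If the last display holds and $Z_{t_3}<\mu/4$, then the integrated rate exceeds $\mu/2$ while $Z$ is still below $\mu/4$. This has probability $o(1)$, by Chebyshev's inequality. So \whp\ $|\cH|\ge\mu/4$, which proves (c).
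\proofend

\section{Deterministic estimates}\label{det}

\subsection{The linear flow and the constant $p^*$}

\begin{proposition}\label{semi}
Uniformly for $0\le s\le n$ and $\phi:V\to\mathbb R$, we have $\|e^{-sK}\phi\|\le e^{\lambda s+o(n)}\|\phi\|$. If $\phi\perp U_1$, then $\lambda s$ can be replaced by $\lambda^3s$.
\end{proposition}
\proofstart
Fix $\ell$ and write
$$e^{-sx}=\sum_{j<\ell}\frac{(-sx)^j}{j!}+x^\ell u(x),\qquad|u(x)|\le s^\ell\max\{1,e^{-sx}\}.$$
With $x=K$, the polynomial part has norm at most $\ell n^\ell$. By \eqref{dens},
$$\|K^\ell u(K)\phi\|\le(1+\lambda^\ell)^n\av{(u(K)\phi)^2}^{1/2}\le(1+\lambda^\ell)^nn^\ell e^{\lambda s}\|\phi\|.$$
Now let $\ell$ be large. For the last assertion, note that all eigenvalues other than $-\lambda$ are at least $-\lambda^3$.
\proofend

\begin{proposition}\label{pstar}
The limit of $\frac{2\lambda}n\big(\log D-\frac1{2\lambda}\log\frac1q\big)$ is
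$$f(p)=(1+p)H\big(p/(1-p)\big)-H(p).$$
This function has a unique root $p^*$ in $(0,1/2)$, and is positive before it and negative after it.
\end{proposition}
\proofstart
The expression equals $((1+2\lambda)\log D-\log N)/n$, and Stirling's formula gives the limit. If $p\le0.38$ then $p<p/(1-p)<1-p$, so $f(p)>0$. If $0.38\le p<1/2$ then
$$f'(p)=H\Big(\frac p{1-p}\Big)-\frac{1+p}{(1-p)^2}\log\frac p{1-2p}-\log\frac{1-p}p<\log2-1.6<0 .$$
Finally, $f(0.4499)>0>f(0.45)$.
\proofend

\subsection{The mean-field equation}

\begin{proposition}\label{L1}
Let $F_1,F_2\ge0$ satisfy $dF_i/d\tau=-F_iKF_i+e_i$. Then $\|F_1-F_2\|_1$ increases at rate at most $\|e_1-e_2\|_1$.
\end{proposition}
\proofstart
With $\Delta=F_1-F_2$ and $\bar F=(F_1+F_2)/2$, we have $F_1KF_1-F_2KF_2=\Delta K\bar F+\bar FK\Delta$. So $|\Delta|$ increases at rate at most $-|\Delta|K\bar F+\bar FK|\Delta|+|e_1-e_2|$. The first two terms cancel on averaging.
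\proofend

The constant solution $1/(1+\tau)$ of \eqref{ode} has integral $O(n)$ over any interval $[0,e^{O(n)}]$. We show that a slight preference for small vertices makes the integral exponentially large. The order used in the proof is the usual shifting order, which goes back to \cite{EKR}. We abbreviate $A\cup\{u\}$ to $A+u$ and $B\setminus\{u\}$ to $B-u$.

\begin{proposition}\label{shift}
For each $\eta>0$ there are $\eps_0,c'>0$ such that the following holds for large $n$, with $\tau^*=e^{\eta n}$. Let $F$ solve \eqref{ode} with $1/2\le F_0\le2$. Suppose that
$$\Delta_{uv}(A):=\log\frac{F(A+u)}{F(A+v)}$$
is at least $e^{-\eps_0n}$ at time $0$, whenever $u<v$ and $A$ is an $(r-1)$-set avoiding $u$ and $v$. Then $\int_0^{\tau^*}\av{F_\tau}\,d\tau\ge e^{c'n}$.
\end{proposition}
\proofstart
For an $(r-1)$-set $A$, put $\Sigma_A=D^{-1}\sum_{B\cap A=\emptyset}F(B)$. Let $\Pr_A$ be the distribution on the $r$-sets $B$ disjoint from $A$ that is proportional to $F(B)$, and let $m_A(x)=\Pr_A(x\in B)$ for $x\notin A$. Then $KF(A+x)=(1-m_A(x))\Sigma_A$. Consequently
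\begin{align}
\frac d{d\tau}\Delta_{uv}(A)&=(m_A(u)-m_A(v))\,\Sigma_A,\label{d1}\\
m_A(u)-m_A(v)&=\E_A\Big[\one[u\in B,\,v\notin B]\big(1-e^{-\Delta_{uv}(B-u)}\big)\Big].\label{d2}
\end{align}
So all the $\Delta_{uv}(A)$ with $u<v$ stay positive and increase with time. Write $B\succeq B'$ if $|B\cap[j]|\ge|B'\cap[j]|$ for all $j$. At all times, $F$ is increasing and $KF$ is decreasing in this order, and $m_A(x)$ is decreasing in $x$.

Fix $\xi$ small in terms of $\eta$, and then $\kappa$ and $\eps_0$ small in terms of $\xi$. Call a set $A$ {\bf even} if $\big||A\cap[j]|-jr/n\big|\le\xi n$ for all $j$. Let $U$ and $U'$ consist of the first and the last $\lfloor\kappa n\rfloor$ elements of $[n]$. Let $\Delta^*$ and $m^*$ be the minima of $\Delta_{uv}(A)$ and of $m_A(u)-m_A(v)$ over all even $(r-1)$-sets $A$, all $u\in U\setminus A$ and all $v\in U'\setminus A$.

\step{Step 1.} We show that there are constants $c_1,c_3>0$, independent of $\eps_0$, with
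\begin{equation}\label{mstar}
m^*\ge\min\{c_3,\ c_1\Delta^*/2\}.
\end{equation}
Fix $A,u,v$ as above. The decreasing function $m_A$ has average $\bar m=r/(n-r+1)=\lambda+o(1)$. Hence $m_A(u)\ge\bar m-O(\kappa)$ and $m_A(v)\le\bar m+O(\kappa)$. The same argument, conditional on $u\in B$, gives $\Pr_A(v\in B\mid u\in B)\le\lambda+O(\kappa)$. So $\Pr_A(u\in B,\,v\notin B)\ge2c_1$, where $c_1=p(1-2p)/4$.

If $\Pr_A(u\in B\text{ and }B-u\text{ is not even})\le c_1$, then \eqref{d2} gives $m_A(u)-m_A(v)\ge c_1(1-e^{-\Delta^*})$.

Suppose otherwise, and put $Y_j=|B\cap[j]|-\bar m\,|[j]\setminus A|$. Since $A$ is even, $\bar m\,|[j]\setminus A|$ is within $(\lambda+o(1))\xi n$ of $jr/n$. So, with probability at least $c_1$, some $|Y_j|$ exceeds $(1-\lambda)\xi n/2$.

For a uniformly random $B$ disjoint from $A$, the increasing event $\{Y_j\ge-n^{2/3}\text{ for all }j\}$ has probability $1-o(1)$. The $r$-subsets of $[n]\setminus A$ form a distributive lattice under $\succeq$. The FKG inequality \cite{FKG} says that increasing functions on such a lattice are non-negatively correlated under the uniform distribution. As $F$ is increasing, the event has probability $1-o(1)$ under $\Pr_A$ too.

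Thus, with probability at least $c_1/2$, some $Y_j$ exceeds $(1-\lambda)\xi n/2$. Since $|Y_{j+1}-Y_j|\le1$, it follows that $\E_A\sum_jY_j=\Omega(\xi^2n^2)$. So for some $j$,
$$\Omega(\xi^2n)\le\E_AY_j=\sum_{x\in[j]\setminus A}(m_A(x)-\bar m)\le\kappa n+n\,(m_A(u)-\bar m)_+ .$$
As $\kappa$ is small in terms of $\xi$, we get $m_A(u)-m_A(v)\ge c_2$ for a constant $c_2>0$. This proves \eqref{mstar}, with $c_3=\min\{c_2,c_1/2\}$.

\step{Step 2.} Let $A^*$ be the $r$-set with $|A^*\cap[j]|=\min\{j,\ r,\ \lfloor jr/n+2\xi n\rfloor\}$ for all $j$, and put
$$\Phi(\tau)=\int_0^\tau KF(A^*).$$
Suppose first that $\Phi(\tau^*)\le\xi n$. Then $F_\tau(B)\ge e^{-\xi n}/2$ for all $B\succeq A^*$ and $\tau\le\tau^*$. Let $k=\lceil4\xi n/p\rceil$. The $r$-sets that contain the first $k$ and avoid the last $k$ elements of $[n]$ have density $e^{-O(\xi n)}$. For a random such set $B$ and $k\le j\le n-k$, the mean of $|B\cap[j]|$ is at least $jr/n+3\xi n$. So almost all of these sets satisfy $B\succeq A^*$. Therefore
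$$\int_0^{\tau^*}\av F\ge e^{\eta n-O(\xi n)}\ge e^{\eta n/2}.$$

Suppose instead that $\Phi(\tau^*)>\xi n$. For even $A$ we have $A^*\succeq A+u$, and so $\Sigma_A\ge KF(A+u)\ge KF(A^*)$. By \eqref{d1} and \eqref{mstar},
$$\frac{d\Delta^*}{d\Phi}\ge\min\{c_3,\ c_1\Delta^*/2\}.$$
Initially $\Delta^*\ge e^{-\eps_0n}$. So there is a time $\tau'$ with $\Phi(\tau')=O(\eps_0n)\le\xi n-1$, after which $m^*\ge c_3$. From then on, for even $A$ and all $u\in U\setminus A$ and $v\in U'\setminus A$,
\begin{equation}\label{swap}
KF(A+u)\le(1-c_3)\,KF(A+v).
\end{equation}

Put $k'=\lfloor p\kappa n/2\rfloor$. At least half of all $r$-sets $B$ contain $k'$ elements of $U'$, miss $k'$ elements of $U$, and have $\big||B\cap[j]|-jr/n\big|\le\xi n/2$ for all $j$. In such a set, exchange $k'$ elements of $U'$ for elements of $U$, one at a time. All the sets involved are even, so \eqref{swap} applies to each exchange, and the final set is $\preceq A^*$. Hence $KF(B)\ge e^{c_3k'}KF(A^*)$ after time $\tau'$. Since $\av F=\av{KF}$, we obtain
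$$\int_{\tau'}^{\tau^*}\av F\ge\tfrac12e^{c_3k'}\big(\Phi(\tau^*)-\Phi(\tau')\big)\ge\tfrac12e^{c_3k'}.$$
In both cases the proposition holds with $c'=\min\{\eta/2,\ c_3p\kappa/4\}$.
\proofend

\section{Remarks}

For $p<p^*$ there is still a gap between parts (a) and (c) of Theorem~\ref{main}. We conjecture that in this range \whp
$$|\cH|=e^{o(n)}N(D/N)^{(n-r)/2r},$$
and that one vertex lies in almost all the edges. The main task in proving the formula would be to show that the solution $\tilde F$ in Section~\ref{beyond} retains mass $e^{-o(n)}$ for all time, as $a_2$ tends to zero subexponentially. Proposition~\ref{shift} gives much less than this.

For $p>p^*$ the instability has no time to develop, and we expect that $|\cH|\sim(N/D)\log D$. The thinning of Section~\ref{thin} is too wasteful for such an estimate. Close pairs would have to be followed through the last $o(n)$ units of time.

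\end{document}
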